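\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\pw}{pw}

\title{Pathwidth vs cocircumference: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{bond} of a connected graph is a minimal set of edges whose removal disconnects it, and the \emph{cocircumference} is the maximum size of a bond.
Bria\'nski, Joret, and Seweryn (2024) proved that in a $2$-connected graph of pathwidth $p$, every edge lies in a bond $F$ with $p\le 3|F|-2$.
We give a half-page proof of the stronger inequality $p\le |F|$, based on the observation that all the cuts of an $st$-numbering are bonds.
For bonds through a prescribed edge, the new inequality is tight for every $p\ge 2$.
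\end{abstract}

\maketitle

\section{Introduction}

A \emph{bond} of a graph is a minimal set of edges whose removal increases the number of components.
Bonds are dual to cycles, and so the maximum size of a bond is called the \emph{cocircumference} of the graph.
Graphs without long cycles are known to have narrow decompositions.
Birmel\'e~\cite{B03} showed that treewidth is less than circumference, and for $2$-connected graphs more is true.

\begin{theorem}[Bria\'nski, Joret, Majewski, Micek, Seweryn, and Sharma~\cite{BJMMSS}]\label{thm:td}
In a $2$-connected graph of treedepth $d$, every edge lies on a cycle with at least $d$ edges.
\end{theorem}

The main theorem of~\cite{BJS} is a counterpart for bonds, in which pathwidth takes the role of treedepth.

\begin{theorem}[Bria\'nski, Joret, and Seweryn~\cite{BJS}]\label{thm:BJS}
In a $2$-connected graph of pathwidth $p$, every edge lies in a bond $F$ with $p\le 3|F|-2$.
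Hence, $p\le 3k-2$ if the graph has cocircumference $k$.
\end{theorem}

(For treewidth, a linear bound of this kind follows from earlier work of Duarte et al.~\cite{Duarte}.)
The proof in~\cite{BJS}, which is the only one we are aware of, is an induction on graphs with two terminals.
It carries two bounds at once, splits into three cases according to $2$-separations and blocks, and uses three auxiliary lemmas and two rooted variants of pathwidth.

In this paper, we give a direct proof that needs none of this and yields a better bound.

\begin{theorem}\label{thm:main}
In a $2$-connected graph of pathwidth $p$, every edge lies in a bond $F$ with $p\le |F|$.
Hence, $p\le k$ if the graph has cocircumference $k$.
\end{theorem}

Since bonds are non-empty, we have $|F|\le 3|F|-2$, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:BJS}.
Applied to each $2$-connected block, it also recovers the other upper bound of~\cite{BJS}, namely that treewidth never exceeds cocircumference.

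The idea is to list the vertices, starting at one end of the given edge and finishing at the other, so that every prefix and every suffix is connected.
Cutting the list at any point then gives a bond through that edge, while reading it from left to right gives a path-decomposition.
Both ingredients are classical.
Such lists are the \emph{$st$-numberings} of Lempel, Even, and Cederbaum~\cite{LEC} (see also~\cite{ET}), and the path-decomposition is the one in the usual proof that pathwidth is at most cutwidth (see e.g.~\cite{Bod}).
Our contribution is to notice that together they prove the theorem.
We include the proofs of both, so that the argument relies on no outside result.

Whether Theorem~\ref{thm:BJS} is tight was left open in~\cite{BJS}.
Theorem~\ref{thm:main} shows that it is not, and the next result shows that the inequality $p\le|F|$ cannot be improved any further.

\begin{theorem}\label{thm:tight}
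For each $p\ge 2$, some $2$-connected graph of pathwidth $p$ has an edge that lies in no bond with more than $p$ edges.
\end{theorem}

If no edge is prescribed, a gap remains.
By Theorem~\ref{thm:main} and the examples in~\cite{BJS}, the maximum pathwidth of a $2$-connected graph with cocircumference at most $k$ is between $\lfloor k/2\rfloor$ and $k$.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:tight}.
In Section~\ref{sec:matroids}, on which the earlier sections do not depend, we apply the same ordering to cographic matroids.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, and they are simple except in Section~\ref{sec:matroids}.
Our notation follows Diestel~\cite{Diestel}.
A graph $G$ is \emph{$2$-connected} if it has at least three vertices and $G-v$ is connected for every vertex $v$.

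A \emph{path-decomposition} of $G$ is a sequence of subsets of $V(G)$, called \emph{bags}, such that the bags containing any given vertex form a non-empty interval of the sequence, and the two ends of any edge lie in a common bag.
Its \emph{width} is the maximum size of a bag minus one.
The \emph{pathwidth} $\pw(G)$ is the least width of such a sequence.

Call a non-empty set $A\subseteq V(G)$ \emph{connected} if $G[A]$ is connected.
The bonds of a connected graph $G$ are exactly the sets obtained by partitioning $V(G)$ into two connected sets, the \emph{sides} of the bond, and taking all edges between them.

\section{The proofs}\label{sec:proofs}

We first construct the ordering.
As in~\cite{PT}, we do so by removing one vertex at a time while keeping the rest connected.

\begin{lemma}[Lempel, Even, and Cederbaum~\cite{LEC}]\label{lem:order}
Let $xy$ be an edge of a $2$-connected graph $G$.
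Then $V(G)$ has an ordering $v_1,\dots,v_n$ with $v_1=x$ and $v_n=y$ such that $\{v_1,\dots,v_i\}$ and $\{v_{i+1},\dots,v_n\}$ are connected whenever $1\le i<n$.
\end{lemma}

\begin{proof}
Start with the connected sets $A=\{x\}$ and $B=V(G)\setminus\{x\}$.
It suffices to show that, as long as $B\neq\{y\}$, we can move a vertex other than $y$ from $B$ to $A$ so that both sets stay connected.

Since $G-y$ is connected, some vertex $v\in B\setminus\{y\}$ has a neighbour in $A$.
Choose such a vertex $v$ at maximum distance from $y$ in $G[B]$.
Clearly, $A\cup\{v\}$ is connected.
Suppose that $G[B]-v$ has a component not containing $y$.
Since $G-v$ is connected, some vertex $w$ of this component has a neighbour in $A$.
But every $w$--$y$ path in $G[B]$ passes through $v$, so $w$ is farther from $y$ than $v$ is, a contradiction.
Thus $B\setminus\{v\}$ is connected too, and we can move $v$.
\end{proof}

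\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $xy$ be an edge of a $2$-connected graph $G$, and let $v_1,\dots,v_n$ be as in Lemma~\ref{lem:order}.
For $1\le i<n$, the set $F_i$ of edges between $\{v_1,\dots,v_i\}$ and $\{v_{i+1},\dots,v_n\}$ is a bond containing $xy$.
Let
\[
  X_i=\{v_i\}\cup\{v_j : j>i \text{ and $v_j$ is an end of an edge in $F_i$}\},
\]
so that $|X_i|\le |F_i|+1$, and let $X_n=\{v_n\}$.
An edge $v_iv_j$ with $i<j$ has both ends in $X_i$.
A vertex $v_j$ lies in exactly the bags $X_h,\dots,X_j$, where $v_h$ is the first vertex equal or adjacent to $v_j$.
Hence $(X_1,\dots,X_n)$ is a path-decomposition of $G$, and $\pw(G)\le\max_i|F_i|$.
\end{proof}

This completes the proof of the main theorem, and we turn to its tightness.
The graphs below are a variant of the lower bound examples in~\cite{BJS}.
Their pathwidth is bounded by the familiar argument for ternary trees, which is also used there.
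Keeping the three recursive pieces disjoint lets us avoid plane duals.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We define graphs $H_p$, each with a \emph{root edge}.
Let $H_1=K_2$, rooted at its only edge.
For $p\ge2$, take three disjoint copies of $H_{p-1}$, with root edges $x_1y_1$, $x_2y_2$, $x_3y_3$, and add the edges $y_1x_2$, $y_2x_3$, $y_3x_1$.
The result is $H_p$, and its root edge is $e=y_3x_1$.
Thus $H_2$ is a $6$-cycle, and since gluing two $2$-connected graphs along an edge preserves $2$-connectivity, $H_p$ is $2$-connected for all $p\ge 2$.
We show by induction that $\pw(H_p)\ge p$ and that every bond through the root edge has at most $p$ edges.
Theorem~\ref{thm:main} then gives $\pw(H_p)=p$.
Both claims hold for $p=1$, so let $p\ge2$.

Consider a path-decomposition of $H_p$ without empty bags, and pick a vertex in the first bag and a vertex in the last bag.
One of the three copies, say $H$, contains neither of them.
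The graph $H_p-V(H)$ is connected and meets the first and the last bag, so it meets every bag.
By induction, some bag contains at least $p$ vertices of $H$.
This bag has size at least $p+1$, so $\pw(H_p)\ge p$.

Now let $F$ be a bond of $H_p$ containing $e$.
Then $F\setminus\{e\}$ is a bond of the connected graph $H_p-e$, with the same sides.
Like every bond, it is a bond of one of the blocks~\cite[Section~3.1]{Diestel}.
The blocks of $H_p-e$ are the three copies of $H_{p-1}$ and the two bridges $y_1x_2$ and $y_2x_3$.
As $x_1$ and $y_3$ are on different sides, $F\setminus\{e\}$ contains an edge of the path $x_1y_1x_2y_2x_3y_3$.
So it is either a single bridge, or a bond of a copy of $H_{p-1}$ through the root edge of that copy.
In both cases $|F|-1\le p-1$.
\end{proof}

\section{Matroids}\label{sec:matroids}

For background on matroids, see Oxley~\cite{Oxley}.
Let $M$ be a matroid with ground set $E$ and rank function $r$, and for $S\subseteq E$ put $\lambda(S)=r(S)+r(E\setminus S)-r(E)$.
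The \emph{pathwidth} $\pw(M)$ is the least $w$ for which $E$ can be ordered so that $\lambda(S)\le w$ for every initial segment $S$.
A matroid and its dual have the same function $\lambda$.

Bria\'nski, Joret, and Seweryn~\cite{BJS} conjectured that $\pw(M)=O(k)$ whenever $M$ is connected and all its circuits have at most $k$ elements.
For cographic matroids, their argument gives $\pw(M)\le 3k-1$.
Lemma~\ref{lem:order} lowers this to $k-1$.

We need one standard inequality.
Suppose that $M$ is the cycle matroid of a connected multigraph $G$, or its dual.
For a non-empty proper subset $S$ of $E$, let $\partial S$ be the set of vertices incident both with an edge in $S$ and with an edge outside $S$.
In the cycle matroid, a non-empty set of edges covering $t$ vertices has rank at most $t-1$, with equality for $E$.
Therefore,
\begin{equation}\label{eq:boundary}
  \lambda(S)\le|\partial S|-1.
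\end{equation}

\begin{theorem}\label{thm:cographic}
In a connected cographic matroid $M$ with at least two elements, every element lies in a circuit of size at least $\pw(M)+1$.
\end{theorem}

\begin{proof}
The circuits of $M$ are the bonds of a loopless multigraph $G$ that is $2$-connected or has just two vertices.
Let $e$ be an edge of $G$, with ends $x$ and $y$.
Order the vertices as in Lemma~\ref{lem:order}; parallel edges play no role in that lemma, and its conclusion is trivial for two vertices.
Define the bonds $F_1,\dots,F_{n-1}$ as before.
All of them contain $e$.

Sort the edges by the index of their earlier end.
Let $S$ be a non-empty proper initial segment, and let $v_i$ be the earlier end of the last edge in $S$.
No vertex before $v_i$ belongs to $\partial S$.
Each vertex of $\partial S$ after $v_i$ is the later end of an edge in $F_i\cap S$.
If $v_i$ itself belongs to $\partial S$, then $F_i\setminus S$ is non-empty.
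Hence $|\partial S|\le|F_i|$, and \eqref{eq:boundary} yields $\pw(M)\le\max_i|F_i|-1$.
\end{proof}

The same statement holds for graphic matroids.
Indeed, if the edges are sorted along a path-decomposition of $G$, then $\partial S$ is contained in a bag for each initial segment $S$, so $\pw(M)\le\pw(G)$ by~\eqref{eq:boundary}.
As pathwidth is less than treedepth, it remains to apply Theorem~\ref{thm:td} to the underlying simple graph (the case of two vertices is again trivial).
This suggests an exact form of the conjecture from~\cite{BJS}, which we leave open.

\begin{question}
Does Theorem~\ref{thm:cographic} remain true without the assumption that $M$ is cographic?
\end{question}

\end{document}
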